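\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Phase-field approximation of brittle fracture\\ without interpenetration in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider phase-field models of brittle fracture in which damage does not weaken the resistance to compression. They are meant to approximate the Griffith energy under the constraint that the lips of a crack do not interpenetrate. Chambolle, Conti and Francfort justified this in the plane, for bounded displacements. We prove it in every dimension $n\ge3$, with no boundedness assumption. If the residual stiffness is small enough, we obtain the full $\Gamma$-limit in $L^2$. Its constraint is an inequality between distributions, which is the usual condition on the normal jump for displacements of bounded deformation, but does not imply it in general. Pure sliding and incompressible materials are also covered. The main point is that tangential jumps are invisible to the divergence. Any volume defect created by the approximation can therefore be carried away through thin pipes with slipping walls, whose total area is small.
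\end{abstract}

\section{Introduction}

This paper deals with the variational description of cracks in an elastic solid. In the theory of Francfort and Marigo \cite{FM}, a displacement $u$ of a body $\Omega\subset\R^n$ may jump across a surface $J_u$. Its energy is the sum of an elastic term, quadratic in the strain $e(u)$, and of the area of $J_u$.

\medskip
Since $J_u$ is unknown, computations rely on a regularization \cite{AT,BFM}. The crack is replaced by a phase field $z$, close to $1$ in the sound material and to $0$ in a thin damaged layer. The stiffness is multiplied by $z^2+\eta_\eps$, with $0\le\eta_\eps\ll\eps$, and the area is replaced by
$$ {\cal A}_\eps(z) \: := \: \int_\Omega \eps|\na z|^2+\frac{(1-z)^2}{4\eps}. $$
The convergence of this model as $\eps\to0$ is well understood: see Chambolle \cite{Ch} for bounded displacements, then Iurlano \cite{Iu} and Chambolle and Crismale \cite{CC} for unbounded ones.

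\medskip
However, this model does not distinguish traction from compression, so that the two lips of a crack may cross each other. One would like to impose
\begin{equation}\label{nonpen}
[u]\cdot\nu\ \ge\ 0\quad\mbox{on } J_u,
\end{equation}
where $[u]$ is the jump in the direction of the normal $\nu$. The standard remedy, due to Amor, Marigo and Maurini \cite{AMM}, is to leave the compressive part of the energy undamaged. Lancioni and Royer-Carfagni \cite{LR} leave the whole volumetric part undamaged, which should enforce pure sliding, $[u]\cdot\nu=0$. {\em Do these models converge to the Griffith energy with the intended constraint?}

\medskip
Chambolle, Conti and Francfort \cite{CCF} gave a positive answer for \eqref{nonpen} when $n=2$ and the displacement is bounded. They left higher dimensions open, and to our knowledge the three-dimensional case has remained so. The difficulty lies in the upper bound. One must simplify an arbitrary crack while keeping control of the divergence, and the density theorems of \cite{Ch,Iu,CC,CCS} do not do so. In the plane, a short crack is avoided by many closed curves, and the flux through these curves can be preserved. In space, a crack of tiny area may be a long tube which carries volume from one place to another. Related constraints appear in the linearization of Griffith's model \cite{ADF} and in the optimization of obstacles in a Stokes flow with slip \cite{BCGN}.

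\medskip
{\em The purpose of this paper is to answer the question for all $n\ge3$.} We borrow the main idea from fluid-solid interaction. To construct weak solutions under Navier's slip condition, G\'erard-Varet and Hillairet \cite{GVH} approximate a discontinuous velocity by continuous ones, the transition taking place in a region of vanishing viscosity. They use that a steep variation of the {\em tangential} component produces no large divergence, and they treat the normal flux separately, by solving a divergence equation. In \cite{GVH}, the slip surface is the boundary of a given solid. Here, we are free to create slip surfaces, and we use them to solve the divergence equation itself, with no strain at all.

\medskip
Section \ref{results} contains the definitions, the statements and a description of the method. The proof then goes as follows.
\begin{itemize}
\item In Section \ref{slip}, we solve the divergence equation with piecewise constant fields having a small jump set.
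\item In Section \ref{approx}, we approximate admissible displacements by fields with polyhedral cracks.
\item In Section \ref{convergence}, we pass to the phase-field model.
\end{itemize}

\section{Main result and ideas}\label{results}

\subsection{Admissible displacements}

Throughout, $n\ge3$ and $\Omega\subset\R^n$ is a bounded Lipschitz open set. We write $\Hs$ for the Hausdorff measure of dimension $n-1$ and $|\cdot|$ for the Lebesgue measure. The divergence is always taken in the sense of distributions. For $u\in H^1(\Omega;\R^n)$ and $z\in H^1(\Omega;[0,1])$, let
\begin{equation}\label{Eeps}
E_\eps(u,z)\: := \:\int_\Omega (z^2+\eta_\eps)\,W(e(u))\:+\:\int_\Omega h(\Div u)\:+\:{\cal A}_\eps(z).
\end{equation}
We treat three models at once. Each comes with a cone $\C$ of measures. Below, $\mu,\beta>0$ are fixed and $A^D$ is the trace-free part of $A$.
\begin{description}
\item[(O)] Opening: $W(A)=\mu|A^D|^2+\beta((\tr A)^+)^2$, $h(s)=\beta(s^-)^2$, and $\C$ is the cone of nonnegative Radon measures.
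\item[(S)] Sliding: $W(A)=\mu|A^D|^2$, $h(s)=\beta s^2$, and $\C=\{0\}$.
\item[(I)] Incompressible: $W(A)=\mu|A^D|^2$, $h(0)=0$, $h(s)=+\infty$ for $s\neq0$, and $\C=\{0\}$.
\end{description}
In all cases $W$ and $h$ are convex, and $W(A)+h(\tr A)\ge c|A|^2$.

\medskip
The natural space for the limit is $GSBD$, introduced by Dal Maso \cite{DM}. Its elements have an approximate symmetric gradient $e(u)$ and a countably rectifiable jump set $J_u$, with a normal $\nu$ and one-sided approximate limits $u^\pm$. For an open set $O$, we put
$$ X(O)\: := \:\{u\in GSBD(O)\cap L^2(O;\R^n),\quad e(u)\in L^2(O),\quad \Hs(J_u)<\infty\}. $$

\begin{definition}
The charge of $u\in X(O)$ is the distribution
$$ q_u\: := \:\Div u-\tr e(u). $$
The field $u$ is admissible if $q_u\in\C$. For $u\in L^2(\Omega;\R^n)$, we set
$$ E(u)\: := \:\int_\Omega W(e(u))+h(\tr e(u))\:+\:\Hs(J_u) $$
if $u\in X(\Omega)$ is admissible, and $E(u):=+\infty$ otherwise.
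\end{definition}

Some remarks are in order.
\begin{enumerate}
\item If $u\in X(O)\cap SBD(O)$, then $q_u=([u]\cdot\nu)\,\Hs|_{J_u}$. Admissibility is then exactly \eqref{nonpen} for (O), and $[u]\cdot\nu=0$ for (S) and (I). This applies to all bounded $u\in X(O)$.
\item Outside $SBD$, an admissible field may violate \eqref{nonpen}. An example is given in paragraph \ref{example}.
\item The charge is linear and local. It vanishes on $H^1$, and $q_{\psi u}=\psi q_u$ for smooth $\psi$.
\item We call {\em polyhedral} a finite sum $U$ of fields $f1_P$, with $f\in H^1(\R^n;\R^n)$ and $P$ a compact convex polytope. A {\em crack} for $U$ in $O$ is a finite union $K$ of compact $(n-1)$-dimensional convex polytopes that contains $J_U\cap O$, up to an $\Hs$-null set. Note that $U\in SBD$ and $[U]\in L^2(J_U)$.
\end{enumerate}

We shall use three published results.
\begin{description}
\item[(F1)] \cite{DM}. The space $X(O)$ is a vector space, stable under multiplication by smooth functions with bounded derivatives and by characteristic functions of cubes. One has $e(u)=e(v)$ a.e. on $\{u=v\}$. If $u_k\to u$ in $L^2$, with $\|e(u_k)\|_{L^2}$ and $\Hs(J_{u_k})$ bounded, then $u\in X(O)$, $e(u_k)\rightharpoonup e(u)$ and $\Hs(J_u)\le\liminf\Hs(J_{u_k})$.
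\item[(F2)] \cite[Theorem 4.1]{CCS}. Let $B$ be an open box and $u\in X(B)$. There are $v\in H^1(B;\R^n)$ and a set $\omega\subset B$ of finite perimeter such that $v=u$ in $B\setminus\omega$ and
$$ \Hs(\pa^*\omega)+|\omega|^{\frac{n-1}{n}}\le C\,\Hs(J_u),\qquad \|e(v)\|_{L^2(B)}\le C\|e(u)\|_{L^2(B)}. $$
The constant depends only on the shape of $B$.
\item[(F3)] The lower bound for the unconstrained model \cite{Iu,CC}. Assume that $\int_\Omega z_\eps^2|e(u_\eps)|^2+{\cal A}_\eps(z_\eps)$ is bounded. If $u_\eps$ is bounded in $L^2$, a subsequence converges in $L^1$. If $u_\eps\to u$ in $L^1$ and $u\in L^2$, then $u\in X(\Omega)$,
$$ e(u_\eps)1_{\{z_\eps>1/2\}}\rightharpoonup e(u)\ \mbox{ in } L^2,\qquad \Hs(J_u)\le\liminf{\cal A}_\eps(z_\eps). $$
\end{description}

\subsection{Main result}

\begin{theorem}{\bf (Convergence of the phase-field energies)}\label{main}

\smallskip\noindent
Let $n\ge3$ and $0\le\eta_\eps=o(\eps)$. Consider any of the models (O), (S), (I), and let $u\in L^2(\Omega;\R^n)$.
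\begin{description}
\item[i)] If $u_\eps\to u$ in $L^1$, then $E(u)\le\liminf E_\eps(u_\eps,z_\eps)$ for any $z_\eps$.
\item[ii)] If $u\in SBD(\Omega)$, there are $(u_\eps,z_\eps)\to(u,1)$ in $L^2$ such that $E_\eps(u_\eps,z_\eps)\to E(u)$.
\item[iii)] The conclusion of ii) holds for every $u\in L^2$, provided that
\begin{equation}\label{smalleta}
\eta_\eps=O\bigl(\eps|\ln\eps|^{-m}\bigr)\quad\mbox{for all } m>0.
\end{equation}
\end{description}
In particular, under \eqref{smalleta}, $E_\eps$ $\Gamma$-converges to $E$ in $L^2$.
\end{theorem}

Items i) and ii) answer the question left open in \cite{CCF}. Condition \eqref{smalleta} allows $\eta_\eps=0$ and $\eta_\eps=\eps^{1+a}$, $a>0$. Item ii) rests on a density result of independent interest.

\begin{theorem}{\bf (Density of polyhedral cracks)}\label{density}

\smallskip\noindent
Let $u\in X(\Omega)\cap SBD(\Omega)$ satisfy $[u]\cdot\nu\ge0$, resp. $[u]\cdot\nu=0$, on $J_u$. There are polyhedral fields $U_k$ satisfying the same condition in $\Omega$, with cracks $K_k$, such that
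$$ U_k\to u,\quad e(U_k)\to e(u)\quad\mbox{in } L^2(\Omega),\qquad \Hs(K_k)\to\Hs(J_u). $$
If $\Div u=0$, one can take $\Div U_k=0$ in $\Omega$.
\end{theorem}

\begin{corollary}{\bf (Convergence of minimizers)}\label{minimizers}

\smallskip\noindent
Assume \eqref{smalleta} and let $f\in L^2(\Omega;\R^n)$. The infimum of $E_\eps(u,z)+\|u-f\|_{L^2}^2$ tends to the minimum of $E(u)+\|u-f\|^2_{L^2}$. Almost minimizers converge in $L^2$, along a subsequence, to a minimizer of the limit problem.
\end{corollary}

Let us state what is not proved here. Our approximations do not respect a prescribed $L^\infty$ bound, and we do not consider Dirichlet conditions. When \eqref{smalleta} fails, we do not identify the limit outside $SBD$. The method does not apply to $n=2$.

\subsection{Strategy of proof}

If $U$ is polyhedral and admissible, a mollification of $U$ gives a recovery sequence: the jump is spread over the damaged layer, and the divergence keeps its lower bound. The problem is thus to simplify the crack. The usual operations, such as erasing small cracks or flattening large ones, create charges of both signs. We let them do so, and cancel the charges afterwards.

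\medskip
The tool is a rigid plug sliding in a pipe of width $r$ and length $\ell$. It has no strain, it carries an arbitrary flux between its ends, and its wall has area of order $\ell r^{n-2}$. {\em For $n\ge3$, this area is small with $r$.} Pipes are used in three ways.
\begin{enumerate}
\item Arranged in a tree, they collect any $L^2$ charge lying on a flat surface, at an arbitrarily small cost in area. Such dyadic trees are familiar in branched transport \cite{Xia}.
\item Small cracks are erased by (F2), which changes $u$ on a set $\omega$ of small perimeter. The flux that passed through $\omega$ is restored by pipes along a grid, in the spirit of the deformation theorem of Federer and Fleming \cite{FF}. Each pipe has about the same cross-section as $\omega$. The isoperimetric inequality {\em in the cross-sections} then bounds the total area by the perimeter of $\omega$. This proves a density result with a non-sharp constant in front of $\Hs(J_u)$.
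\item To get the constant $1$, we replace $u$ by a flat jump in small cubes covering most of $J_u$, as is customary in blow-up arguments. The charges created on the boundaries of the cubes are collected by trees. What remains has a small jump set, and the previous step applies to it.
\end{enumerate}

\section{A divergence equation with slip}\label{slip}

In this section, an orthonormal frame is fixed, and constants $C$ depend only on $n$. A {\em plate} $S$ is a closed $(n-1)$-dimensional cube with edges parallel to the axes. We set $\lambda_S:=\Hs|_S/\Hs(S)$. A {\em block field} is a finite sum $w=\sum c_j1_{P_j}$, where $c_j\in\R^n$ and the $P_j$ are convex polytopes. For such a sum, we write $\per(w):=\sum\Hs(\pa P_j)$. One has $e(w)=0$ and
$$ q_w=\Div w=-\sum (c_j\cdot\nu_{P_j})\,\Hs|_{\pa P_j}, $$
where $\nu_P$ is the outer normal.

\subsection{Pipes and junctions}

\begin{lemma}{\bf (Pipes)}\label{pipes}

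\smallskip\noindent
Let $S,S'$ be plates of sides $r$ and $r'=2^mr$, with $m\ge0$ an integer. Let $\Pi$ be the smallest closed box containing them, and $\ell$ its diameter. There is a block field $w$ such that $\Div w=\lambda_S-\lambda_{S'}$ and
\begin{equation}\label{pipebounds}
\|w\|_{L^\infty}\le Cr^{1-n},\qquad \|w\|_{L^2}^2\le C\ell r^{1-n},\qquad \per(w)\le C\bigl(\ell r^{n-2}+r'^{\,n-1}\bigr).
\end{equation}
Its polytopes lie within distance $Cr'$ of $\Pi$, and each contains a ball of radius $r/C$.
\end{lemma}

{\em Proof.} Assume first $r'=r$. If $S'=S+de_i$, with $e_i$ normal to $S$ and $d\ge r$, take $w=r^{1-n}e_i1_P$, where $P$ is the box between the plates. A shorter normal translation is the difference of two such moves. If $S$ and $S'$ are the faces $\{x_1=0\}$ and $\{x_2=0\}$ of $[0,r]^n$, take
$$ w=r^{1-n}(e_1-e_2)1_P,\qquad P=\{x\in[0,r]^n,\ x_1+x_2\le r\}. $$
In both cases, $w$ is tangent to all other faces of $P$. Combining the second move with two translations by $r/2$, we can turn a plate about its center. Hence a bounded number of moves takes $S$ to any plate of the same side, along a staircase path in $\Pi$. The bounds follow.

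In general, we first move $S$ to the plate of side $r$ that is concentric with $S'$ and parallel to it. We then double its side $m$ times. The measure $\lambda$ of a plate of side $2^{k+1}r$ is the mean of those of $2^{n-1}$ plates of side $2^kr$. By the first case, the corresponding doubling has $L^\infty$ norm at most $C(2^kr)^{1-n}$, $L^2$ norm at most $C(2^kr)^{1-n/2}$, and perimeter at most $C(2^kr)^{n-1}$. As $n\ge3$, summation gives \eqref{pipebounds}. \hfill$\Box$

\medskip
Subtracting $aw$ from a field {\em moves a charge $a$} from $S$ to $S'$. A charge can also be absorbed, at the price of some strain. If $S=[0,r]^{n-1}\times\{0\}$, we define the {\em junction}
$$ j_S\: := \:r^{1-n}(1-x_n/r)\,e_n\,1_{[0,r]^n}, $$
and similarly for any plate. Its lateral jumps are tangential, so that
\begin{equation}\label{junction}
q_{j_S}=\lambda_S,\qquad \|e(j_S)\|_{L^2}^2=r^{-n},\qquad\|j_S\|^2_{L^2}\le r^{2-n}.
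\end{equation}
It has a crack of area $Cr^{n-1}$.

\subsection{Trees}

Let $S$ be a plate of side $s$, let $g\in L^2(S)$, and let $\kappa\in\{1,\frac12,\frac14,\dots\}$. For $k\ge0$, let $\kappa_k$ be the largest power of $2$ not exceeding $\kappa(k+1)^{-2}$, and set
$$ \ell_k:=2^{-k}s,\qquad r_k:=\kappa_k\ell_k. $$
The ratio $r_{k-1}/r_k$ is a power of $2$ between $2$ and $16$. Let ${\cal I}_k$ be the family of dyadic subplates of $S$ of side $\ell_k$. For $I\in{\cal I}_k$, let $\hat I\subset I$ be the concentric plate of side $r_k$. We call $\hat S$ the {\em root}. If $I\in{\cal I}_k$ has parent $I^+$, Lemma \ref{pipes} gives $w_I$ with $\Div w_I=\lambda_{\hat I}-\lambda_{\widehat{I^+}}$. We define
$$ T^N\: := \:\sum_{k=1}^N\sum_{I\in{\cal I}_k}\Bigl(\int_Ig\Bigr)w_I. $$

\begin{proposition}{\bf (Collection of a surface charge)}\label{trees}

\smallskip\noindent
The block fields $T^N$ are supported within distance $C\kappa s$ of $S$, and satisfy
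\begin{equation}\label{divTN}
\Div T^N=\sum_{I\in{\cal I}_N}\Bigl(\int_Ig\Bigr)\lambda_{\hat I}-\Bigl(\int_Sg\Bigr)\lambda_{\hat S},
\end{equation}
\begin{equation}\label{treebounds}
\per(T^N)\le C\kappa s^{n-1},\qquad\|T^N\|_{L^2}^2\le C_\kappa\, s\|g\|^2_{L^2(S)},\qquad\|T^N\|_{L^\infty}\le C_\kappa N^{2n-1}\|g\|_{L^\infty}.
\end{equation}
They converge in $L^2$ to a field $T\in X(\R^n)$, with $e(T)=0$, $\Hs(J_T)\le\per(T):=\sup_N\per(T^N)$, and
\begin{equation}\label{divT}
\Div T=g\,\Hs|_S-\Bigl(\int_Sg\Bigr)\lambda_{\hat S}.
\end{equation}
\end{proposition}

{\em Proof.} Identity \eqref{divTN} is a telescopic sum. At level $k$ there are $2^{k(n-1)}$ pipes, with bounded overlap. By \eqref{pipebounds}, their total perimeter is at most $C\kappa_k^{n-2}s^{n-1}\le C\kappa(k+1)^{-2}s^{n-1}$. Their sum is bounded by $C\kappa_k^{1-n}\|g\|_{L^\infty}$, and the square of its $L^2$ norm is at most
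$$ C\sum_{I\in{\cal I}_k}\Bigl(\int_Ig\Bigr)^2\ell_kr_k^{1-n}\:\le\: C\kappa_k^{1-n}2^{-k}s\,\|g\|_{L^2(S)}^2. $$
This gives \eqref{treebounds} and the convergence in $L^2$. The properties of $T$ follow from (F1) and from the limit in \eqref{divTN}. \hfill$\Box$

\medskip
We call $T$ the {\em tree} of density $g$ and width $\kappa$. Subtracting it from a field gathers the charge $g\Hs|_S$ on the root.

\subsection{Hidden interpenetration}\label{example}

Take a plate $S\subset\Omega\cap\{x_n=0\}$, and $\zeta\in C^\infty_c(\Omega;[0,1])$ whose restriction to $\{x_n=0\}$ is supported in $S$ and equals $1$ on half of $S$. Let $T$ be the tree of density $\zeta$, and
$$ u\: := \:-\zeta1_{\{x_n>0\}}e_n+T+\Bigl(\int_S\zeta\Bigr)j_{\hat S}. $$
By \eqref{junction} and \eqref{divT}, $q_u=0$. Thus $E(u)<\infty$ for (O) and (S). For small $\kappa$, the last two terms jump on a set of small area, so that $[u]\cdot\nu=-1$ on a part of $S$ of positive area. The lips of the crack cross, and the excess volume is drained by the tree. By Theorem \ref{main} iii), the constraint in the $\Gamma$-limit cannot be replaced by \eqref{nonpen}.

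\section{Approximation}\label{approx}

We shall need two elementary facts. First, let $B$ be a box of size $\rho$ and fixed shape, and let $A\subset B$ satisfy $|A|\ge c|B|$. An affine map satisfies $\sup_B|a|\le C\rho^{-n/2}\|a\|_{L^2(A)}$. With Korn's inequality, this yields
\begin{equation}\label{korn}
\|f\|_{L^2(B)}\le C\bigl(\|f\|_{L^2(A)}+\rho\|e(f)\|_{L^2(B)}\bigr),\qquad f\in H^1(B;\R^n).
\end{equation}
Second, let $u\in X(O)$ be admissible, so that $\Div u$ is a Radon measure. Consider the translates of a cube, or a family of concentric cubes. For almost every cube $P\Subset O$ of the family, $u$ is approximately continuous $\Hs$-a.e. on $\pa P$, the measure $\Div u$ does not charge $\pa P$, and
\begin{equation}\label{green}
\Div(u1_P)=(\Div u)|_P-(u\cdot\nu_P)\Hs|_{\pa P},\qquad\int_{\pa P}u\cdot\nu_P=q_u(P)+\int_P\tr e(u).
\end{equation}
This follows from mollification and Fubini's theorem.

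\subsection{Removal of small cracks}

\begin{proposition}{\bf (Density with a non-sharp constant)}\label{rough}

\smallskip\noindent
Let $O\Subset O'$ be bounded open sets, $u\in X(O')$ admissible, and $\tau>0$. There is a polyhedral field $U$, admissible in $O$, with a crack $K$ in $O$, such that
$$ \|U-u\|_{L^2(O)}+\|e(U)-e(u)\|_{L^2(O)}\le\tau,\qquad\Hs(K)\le C\,\Hs(J_u), $$
where $C$ depends only on $n$.
\end{proposition}

{\em Proof.} Fix an open set $O_1$ with $O\Subset O_1\Subset O'$. The construction depends on a scale $\rho$, and $o(1)$ refers to $\rho\to0$.

\medskip
{\em Step 1: A Sobolev field close to $u$.}

\medskip
For $x\in\rho\Z^n$, let $Q_x$ be the open cube of center $x$ and side $4\rho$. Let $(\varphi_x)$ be a smooth partition of unity, with $|\na\varphi_x|\le C/\rho$ and $\varphi_x$ supported in the concentric cube of side $2\rho$. We keep only the points $x$ such that $Q_x\subset O'$.

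We say that $x$ is {\em bad} if $\Hs(J_u\cap Q_x)>\theta\rho^{n-1}$, and we then set $v_x:=0$, $\omega_x:=\emptyset$. Otherwise, let $A_x$ be the mean of $e(u)$ on $Q_x$. We apply (F2) to $y\mapsto u(y)-A_xy$, and add $A_xy$ back. This gives $v_x\in H^1(Q_x)$, equal to $u$ outside a set $\omega_x$, with
\begin{equation}\label{local}
\begin{aligned}
&\Hs(\pa^*\omega_x)+|\omega_x|^{\frac{n-1}n}\le C\,\Hs(J_u\cap Q_x),\\
&\|e(v_x)-e(u)\|_{L^2(Q_x)}\le C\|e(u)-A_x\|_{L^2(Q_x)}.
\end{aligned}
\end{equation}
We fix $\theta=\theta(n)$ so that $|\omega_x|\le\rho^n/4$. There are at most $C\rho^{1-n}\Hs(J_u)$ bad points. Hence, the set $Y$ of points within distance $10\sqrt n\rho$ of a bad point has volume $O(\rho)$. Define
$$ V:=\sum_x\varphi_xv_x\in H^1(\R^n),\qquad\omega:=\bigcup_x\omega_x,\qquad G:=O_1\setminus\bigcup_{x\ {\rm bad}}\supp\varphi_x. $$
Then $V=u$ on $G\setminus\omega$. We claim that
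\begin{equation}\label{Vclose}
\|V-u\|_{L^2(O_1)}+\|e(V)-e(u)\|_{L^2(G)}=o(1).
\end{equation}
Let $b_x$ be the mean of $u$ on $Q_x$. If $x$ is not bad, \eqref{korn} gives
$$ \|v_x-b_x\|_{L^2(Q_x)}\le C\|u-b_x\|_{L^2(Q_x)}+C\rho\|e(u)\|_{L^2(Q_x)}. $$
As $\sum_x\|u-b_x\|^2_{L^2(Q_x)}$ and $\|u\|_{L^2(Y)}$ are $o(1)$, the first part of the claim follows. Next, at a point of $G\cap\supp\varphi_{x'}$,
$$ e(V)-e(u)=\sum_x\varphi_x\bigl(e(v_x)-e(u)\bigr)+\sum_x\na\varphi_x\odot(v_x-v_{x'}). $$
In the last sum, $v_x-v_{x'}$ vanishes on more than half of the box $Q_x\cap Q_{x'}$. By \eqref{korn}, its norm there is at most $C\rho\|e(v_x)-e(v_{x'})\|_{L^2(Q_x\cap Q_{x'})}$. We conclude by \eqref{local}, since $\sum_x\|e(u)-A_x\|_{L^2(Q_x)}^2=o(1)$.

\medskip
{\em Step 2: Choice of a grid.}

\medskip
Consider the closed cubes of side $\rho$ with vertices in $y+\rho\Z^n$, where $y\in[0,\rho)^n$. Those contained in $O_1$ are called {\em cells}. Summing over the faces $F$ of the cells, we set
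$$ \Sigma_1:=\rho\sum_F\Hs(\omega\cap F)^{\frac{n-2}{n-1}},\qquad \Sigma_2:=\rho\sum_F\int_F|u-V|^2+1_Y\bigl(|u|^2+|V|^2\bigr). $$
The isoperimetric inequality in $\R^{n-1}$ and the slicing of perimeters give
$$ \int_\R\Hs\bigl(\omega_x\cap\{x_i=t\}\bigr)^{\frac{n-2}{n-1}}\,dt\:\le\:C\,\Hs(\pa^*\omega_x). $$
Each $\omega_x$ meets a bounded number of faces, and $s\mapsto s^{\frac{n-2}{n-1}}$ is subadditive. By \eqref{local}, the mean of $\Sigma_1$ with respect to $y$ is thus at most $C\Hs(J_u)$. By \eqref{Vclose}, the mean of $\Sigma_2$ is $o(1)$. We can therefore choose $y$ such that
\begin{equation}\label{grid}
\Sigma_1\le C\,\Hs(J_u),\qquad\Sigma_2=o(1).
\end{equation}
We also require that \eqref{green} hold for all cells, that the traces of $V$ on the faces be its pointwise values, and that $u=V$ $\Hs$-a.e. on $F\cap G\setminus\omega$ for all $F$. This excludes only a null set of $y$.

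A cell is {\em regular} if it lies in $G$, and {\em empty} otherwise. Empty cells lie in $Y$, and their number is at most $C\rho^{1-n}\Hs(J_u)$. Let $v$ be equal to $V$ in the regular cells and to $0$ elsewhere. On the union of the cells, $v-u$ and $e(v)-e(u)$ are $o(1)$ in $L^2$.

All the corrections below stay within distance $C\rho$ of the cell or face they are attached to. They have therefore bounded overlap. Moreover, the cells near $\pa O_1$ have no influence on $O$, and we disregard them.

\medskip
{\em Step 3: Widths and plates.}

\medskip
All widths are taken in $\{\rho,\rho/2,\rho/4,\dots\}\cup\{0\}$. If $F$ is a face of a regular cell, $r_F$ is the smallest width such that $r_F^{n-1}\ge\Hs(\omega\cap F)$. For the other faces, $r_F:=\rho$. If $P$ is regular, $r_P$ is the smallest width such that $r_P^n\ge|\omega\cap P|$ and $r_P\ge r_F$ for all faces $F$ of $P$. If $P$ is empty, $r_P:=\rho$. From \eqref{local} and \eqref{grid},
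\begin{equation}\label{widths}
\sum_F\rho\,r_F^{n-2}+\sum_Pr_P^{n-1}\le C\,\Hs(J_u).
\end{equation}
We place plates $S_P$ and $S_F$, of sides $r_P$ and $r_F$, at the centers of $P$ and $F$. Plates of side $0$ are omitted; the charges attached to them below are zero.

\medskip
{\em Step 4: The charge of $v$.}

\medskip
This charge lives on the faces $F$ between a regular cell $P$ and an empty cell $P'$. On such a face, its density is the trace $g$ of $\tilde g:=-V\cdot\nu_P$, where $\nu_P$ is the normal on $F$. We shall move it to $S_{P'}$ by finitely many operations.

Divide $F$ into dyadic plates $I$ of side $\ell_N=2^{-N}\rho$. Let $g_I$ be the mean of $g$ on $I$, and $C_I\subset P$ the cube with face $I$. Add to $v$ the fields
$$ (\tilde g-g_I)\Bigl(1-\frac{\dist(\cdot,F)}{\ell_N}\Bigr)\nu_P\,1_{C_I}. $$
Their lateral jumps are tangential, so that the density on $I$ becomes $g_I$ and no other charge appears. By Poincar\'e's inequality, their norms in $H^1(C_I)$ are at most $C\|\na V\|_{L^2(C_I)}$. The cubes $C_I$ have small total volume when $N$ is large. We choose $N=N(\rho)$ so that the sum of these fields, over all faces, and its strain are $o(1)$ in $L^2$.

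We now use the notations of Proposition \ref{trees}, with $S=F$ and $\kappa=1$, so that $\hat F=F$. Lemma \ref{pipes} moves each charge $\int_Ig$ from $I$ to $\hat I$. Subtracting $T^N$ brings these charges to $F$, and one more pipe brings them to $S_{P'}$. By \eqref{pipebounds} and \eqref{treebounds}, and as $\kappa_N^{1-n}2^{-N}$ is bounded, these block fields have squared $L^2$ norm at most $C\rho\|V\|^2_{L^2(F)}$. The jump area created in this step is at most $C\rho^{n-1}$ per face. At the end, $F$ has contributed the charge $\int_FV\cdot\nu_{P'}$ to $S_{P'}$.

\medskip
{\em Step 5: Restoring the fluxes.}

\medskip
For a face $F$ between cells $P$ and $P'$, set
$$ \Phi_{P,F}:=\int_Fu\cdot\nu_P\ \mbox{ if both are empty},\qquad\Phi_{P,F}:=\int_F(u-V)\cdot\nu_P\ \mbox{ otherwise}. $$
Note that $\Phi_{P',F}=-\Phi_{P,F}$. Using Lemma \ref{pipes} twice, through the plate $S_F$, we add a block field with divergence $\Phi_{P,F}(\lambda_{S_P}-\lambda_{S_{P'}})$. Its perimeter is at most $C(\rho r_F^{n-2}+r_P^{n-1}+r_{P'}^{n-1})$. The square of its $L^2$ norm is at most $C\rho r_F^{1-n}\Phi_{P,F}^2$. The integrand of $\Phi_{P,F}$ vanishes outside a set of area at most $r_F^{n-1}$. By the Cauchy--Schwarz inequality, the sum of these squared norms is at most $C\Sigma_2$.

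All the charge now sits on the plates $S_P$. By \eqref{green}, and by Step 4 if $P$ is empty, the amount on $S_P$ is
$$ \int_{\pa P}(u-V)\cdot\nu_P\ \mbox{ ($P$ regular)},\qquad\int_{\pa P}u\cdot\nu_P\ \mbox{ ($P$ empty)}. $$
In both cases, it equals $q_u(P)+f_P$, where
$$ f_P\: := \:\int_P\tr\bigl(e(u)-e(v)\bigr). $$
We finally subtract $\sum_Pf_Pj_{S_P}$. If $P$ is regular, the integrand of $f_P$ vanishes outside $\omega$. Hence, for every cell, $f_P^2\le Cr_P^n\|e(u)-e(v)\|^2_{L^2(P)}$. By \eqref{junction}, the sum of the junctions and its strain are $o(1)$ in $L^2$.

\medskip
The resulting field $U$ is polyhedral, and in $O$
$$ q_U=\sum_Pq_u(P)\,\lambda_{S_P}\in\C. $$
By \eqref{grid}, \eqref{widths} and the bound on the number of empty cells, it has the required properties for small $\rho$. \hfill$\Box$

\subsection{Flattening of the main crack}

In this paragraph, $u\in X(O')$ is admissible and $t>0$ is small and fixed. Given $x_0\in J_u$, we take $x_0$ as the origin and $\nu(x_0)$ as $e_n$. We write $Q_R:=[-R/2,R/2]^n$ and $u^\pm:=u^\pm(x_0)$. The following properties hold at $\Hs$-almost every $x_0\in J_u$. The plane $\{x_n=0\}$ is the approximate tangent plane to $J_u$, and, as $R\to0$,
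\begin{equation}\label{goodpoint}
\int_{Q_R}|u|^2+|e(u)|^2=o(R^{n-1}).
\end{equation}
Moreover, if $u\in SBD$,
\begin{equation}\label{lebesgue}
q_u(Q_R)=(\gamma+o(1))R^{n-1},\qquad\mbox{where }\ \gamma:=(u^+-u^-)\cdot e_n.
\end{equation}
We fix such a point. We first show that $u$ is close to a {\em constant} on each side: rotations are negligible at the level of the energy. Let $H_R^\pm$ be the interior of $Q_R\cap\{\pm x_n>tR\}$.

\begin{lemma}\label{constants}
There are $v^\pm_R\in H^1(H_R^\pm)$, equal to $u$ outside sets $\omega_R^\pm$ of volume $o(R^n)$, such that
$$ R^{-2}\|v_R^\pm-u^\pm\|^2_{L^2(H^\pm_R)}+\|\na v_R^\pm\|^2_{L^2(H^\pm_R)}=o(R^{n-1}). $$
\end{lemma}

{\em Proof.} We treat the sign $+$ and omit it on $H_R$, $v_R$, $\omega_R$. As $\Hs(J_u\cap H_R)=o(R^{n-1})$, (F2) provides $v_R$ and $\omega_R$, with $|\omega_R|=o(R^n)$. By \eqref{goodpoint} and Korn's inequality, there are rigid motions $a_R$ such that
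$$ R^{-2}\|v_R-a_R\|^2_{L^2(H_R)}+\|\na(v_R-a_R)\|^2_{L^2(H_R)}=o(R^{n-1}). $$
The fields $v_R$ and $v_{R/2}$ agree on a set of volume at least $cR^n$. Therefore $\sup_{Q_R}|a_R-a_{R/2}|=o(R^{1/2})$, and $|\na a_R-\na a_{R/2}|=o(R^{-1/2})$. For $R$ in a fixed small interval $[R_0/2,R_0]$, the maps $a_R$ are bounded, because $u\in L^2$. Summing over the scales $2^kR$, we get $|\na a_R|=o(R^{-1/2})$. Summing over the scales $2^{-k}R$, we find that $a_{2^{-k}R}(0)$ has a limit, at distance $o(R^{1/2})$ from $a_R(0)$. This limit is $u^+$, by definition of the approximate limit. The estimate follows. \hfill$\Box$

\begin{lemma}{\bf (Local flattening)}\label{flat}

\smallskip\noindent
For all small $R$, there are fields $u^\flat$, $p$ and $T$, with $u^\flat-u$, $p$ and $T$ supported in the interior of $Q_R$, such that the following holds for some $C=C(n)$.
\begin{description}
\item[a)] $u^\flat\in X(O')$ is admissible, and $\Hs(J_{u^\flat}\cap Q_R)\le CtR^{n-1}$.
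\item[b)] $p$ is polyhedral, with a crack $K$ such that $\Hs(K)\le(1+Ct)R^{n-1}$.
\item[c)] $q_p-\Div T\in\C$. If $u\in SBD$, then $T=0$. Otherwise, $T$ is a tree with bounded density on a plate contained in $K$, and $\per(T)\le CtR^{n-1}$.
\item[d)] $\|u^\flat+p-u\|_{L^2}^2+\|e(u^\flat+p)-e(u)\|^2_{L^2}+\|T\|^2_{L^2}\le tR^{n-1}$.
\end{description}
\end{lemma}

{\em Proof.}

\medskip
{\em Step 1: Insertion of a flat jump.}

\medskip
Let $\psi^\pm\in C_c^\infty(H_R^\pm;[0,1])$ be equal to $1$ on $Q_{(1-t)R}\cap\{\pm x_n\ge2tR\}$, with $|\na\psi^\pm|\le C/(tR)$. Set
$$ u_0:=u^+1_{\{x_n>0\}}+u^-1_{\{x_n<0\}},\qquad u_1:=u-\sum_\pm\psi^\pm(v_R^\pm-u^\pm). $$
The field $u_1$ has the same jumps and the same charge as $u$. It equals $u_0$ on $\{\psi^\pm=1\}\setminus\omega_R^\pm$. By Lemma \ref{constants}, it still satisfies \eqref{goodpoint}. By Fubini's theorem, there is $s\in((1-2t)R,(1-t)R)$ such that $B:=Q_s$ satisfies \eqref{green} for $u_1$, and
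$$ \Hs\bigl(\pa B\cap\{u_1\ne u_0\}\bigr)\le CtR^{n-1},\qquad R\int_{\pa B}|u_1-u_0|^2=o(R^{n-1}). $$
Let $u_2$ be equal to $u_0$ in $B$ and to $u_1$ outside. With $S:=B\cap\{x_n=0\}$, $g:=(u_1-u_0)\cdot\nu_B$ and $f:=\int_B\tr e(u_1)$, \eqref{green} gives
$$ q_{u_2}=q_u|_{O'\setminus B}+\gamma\Hs|_S+g\Hs|_{\pa B},\qquad\int_{\pa B}g=q_u(B)+f-\gamma\Hs(S). $$

\medskip
{\em Step 2: Collection of the charges.}

\medskip
Let $\zeta\in C_c^\infty(Q_{(1-3t)R};[0,1])$ be equal to $1$ on $Q_{(1-4t)R}$. Let $\kappa$ be a power of $2$ comparable to $c\,t$, with $c=c(n)$ so small that all the fields below are supported in the interior of $Q_R$. We use trees of width $\kappa$.

We subtract from $u_2$ the trees of density $g$ on the faces of $B$, and the tree of density $\gamma(1-\zeta)$ on $S$. With pipes of width $\kappa s$, we move the charges from the roots on $\pa B$ to the root $\hat S$. Last, we subtract $fj_{\hat S}$. The result $u_3$ satisfies
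$$ q_{u_3}=q_u|_{O'\setminus B}+\gamma\zeta\Hs|_S+m\lambda_{\hat S},\qquad m:=q_u(B)-\gamma\int_S\zeta. $$
By Section \ref{slip}, these corrections jump on a set of area at most $CtR^{n-1}$. The squares of the $L^2$ norms of the corrections and of their strains are bounded by
$$ C_t\Bigl(R\|g\|^2_{L^2(\pa B)}+\gamma^2R^n+\|e(u_1)\|^2_{L^2(B)}\Bigr)=o(R^{n-1}). $$
Hence $\|u_3-u\|_{L^2}^2+\|e(u_3)-e(u)\|^2_{L^2}=o(R^{n-1})$.

\medskip
{\em Step 3: Splitting.}

\medskip
Let $p_0:=\zeta(u^+-u^-)1_{\{x_n>0\}}$. It is polyhedral, with crack $S$ and charge $\gamma\zeta\Hs|_S$. In $Q_R$, the field $u_3-p_0$ jumps only on $J_u\cap Q_R\setminus B$, on $\pa B\cap\{u_1\neq u_0\}$, on $S\cap\{\zeta\ne1\}$ and on the jump sets of the corrections. The total area is at most $CtR^{n-1}$.

If $u\in SBD$, we take $p:=p_0$, $T:=0$ and $u^\flat:=u_3-p$. For (S) and (I), $\gamma=m=0$. For (O), $\gamma\ge0$. If $\gamma=0$, then $m=q_u(B)\ge0$. If $\gamma>0$, then \eqref{lebesgue} gives, for small $R$,
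$$ m\ge(\gamma-o(1))(1-2t)^{n-1}R^{n-1}-\gamma(1-3t)^{n-1}R^{n-1}\ge0. $$
In all cases, $p$ and $u^\flat$ are admissible.

In the general case, let $T$ be the tree of density $\gamma\zeta$ on $S$, and take
$$ p:=p_0-\gamma\Bigl(\int_S\zeta\Bigr)j_{\hat S},\qquad u^\flat:=u_3-p. $$
Then $q_p=\Div T$ and $q_{u^\flat}=q_u|_{O'\setminus B}+q_u(B)\lambda_{\hat S}\in\C$. As $\|T\|_{L^2}^2=O(R^n)$, properties a)--d) hold. \hfill$\Box$

\subsection{Density with the sharp constant}

\begin{proposition}\label{sharp}
Let $u\in X(\Omega)$ be admissible and $\tau>0$. There are an open set $O\Supset\Omega$, a polyhedral field $U$ with a crack $K$ in $O$, and finitely many trees $T_i$, with bounded densities $g_i$ on plates $S_i\subset K$, such that
$$ q_U-\sum_i\Div T_i\in\C\quad\mbox{in } O,\qquad\Hs(K)\le\Hs(J_u)+\tau,\qquad\sum_i\per(T_i)\le\tau, $$
$$ \|U-u\|_{L^2(\Omega)}+\|e(U)-e(u)\|_{L^2(\Omega)}+\Bigl\|\sum_iT_i\Bigr\|_{L^2}\le\tau. $$
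If $u\in SBD(\Omega)$, no tree is needed.
\end{proposition}

{\em Proof.} By Lemma \ref{extension} in the appendix, we may assume that $u$ is admissible in a bounded open set $O'\Supset\Omega$. Fix $O$ with $\Omega\Subset O\Subset O'$, and a small $t>0$. For the cubes of Lemma \ref{flat}, we may assume that $R^{n-1}\le(1+t)\Hs(J_u\cap Q_R)$. By Vitali's theorem for Hausdorff measures \cite[Theorem 1.10]{Fa}, finitely many disjoint such cubes, of sides $R_i$, cover $J_u$ up to a set of area $t$. Thus $\sum R_i^{n-1}\le(1+t)\Hs(J_u)$.

We perform the modification of Lemma \ref{flat} in each cube. This gives fields $p_i$ and $T_i$, and an admissible $u^\flat\in X(O')$ with
$$ \Hs(J_{u^\flat})\le Ct\,(1+\Hs(J_u)). $$
Proposition \ref{rough}, applied to $u^\flat$ with tolerance $t$, yields a polyhedral field $U^\flat$. For $t$ small enough, $U:=U^\flat+\sum p_i$ has all the required properties. \hfill$\Box$

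\medskip
{\em Proof of Theorem \ref{density}.} We apply Proposition \ref{sharp} with $\tau=1/k$. The lower bound on $\Hs(K_k)$ follows from (F1). If $\Div u=0$, we take $\C=\{0\}$, so that $\Div U_k=\tr e(U_k)\to0$ in $L^2(\Omega)$. For $f\in L^2(\Omega)$, the Newtonian potential provides a field
\begin{equation}\label{newton}
\xi[f]:=\na\Delta^{-1}(1_\Omega f),\qquad\Div\xi[f]=f\ \mbox{ in }\Omega,\qquad\|\xi[f]\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\end{equation}
It remains to subtract $\xi[\Div U_k]$, cut off away from $\overline\Omega$. \hfill$\Box$

\section{Convergence}\label{convergence}

\subsection{The lower bound}

We prove item i) of Theorem \ref{main}. We may assume that $E_\eps(u_\eps,z_\eps)$ is bounded. As $z_\eps\le1$, (F3) applies. Let $G_\eps:=\{z_\eps>1/2\}$. We have $z_\eps\to1$ in $L^2$ and $|\Omega\setminus G_\eps|\to0$, so that $z_\eps e(u_\eps)1_{G_\eps}\rightharpoonup e(u)$ in $L^2$. Since $W$ is homogeneous of degree $2$, and $W,h\ge0$ are convex with $h(0)=0$,
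$$ \int_\Omega W(e(u))+h(\tr e(u))\:\le\:\liminf\int_{G_\eps}z_\eps^2W(e(u_\eps))+h(\Div u_\eps). $$
The surface term is given by (F3). Finally, in the sense of distributions,
$$ q_u=\lim\ (\Div u_\eps)\,1_{\Omega\setminus G_\eps}. $$
For (O), the negative part of $\Div u_\eps$ is bounded in $L^2$. Its restriction to $\Omega\setminus G_\eps$ tends to $0$ in $L^1$, whence $q_u\ge0$. For (S) and (I), the same argument applies to the whole divergence, and $q_u=0$.

\subsection{The upper bound without trees}\label{notree}

Let $E(u)<\infty$ and $\tau\in(0,1)$. By the lower bound and a diagonal argument, it is enough to find $(u_\eps,z_\eps)$ such that
\begin{equation}\label{goal}
\limsup\|u_\eps-u\|_{L^2(\Omega)}\le C\tau,\qquad\limsup E_\eps(u_\eps,z_\eps)\le E(u)+C\tau,
\end{equation}
with $C$ independent of $\tau$. We take $U$, $K$ and $T_i$ from Proposition \ref{sharp}, and assume first that there is no tree. Choose $\delta=\delta_\eps$ with $\eta_\eps\ll\delta\ll\eps$, and let $\varrho_\delta\ge0$ be a mollifier supported in the ball of radius $\delta$. Set
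$$ u_\eps:=U*\varrho_\delta,\qquad z_\eps:=1-\exp\Bigl(-\frac{(\dist(\cdot,K)-\delta)^+}{2\eps}\Bigr). $$
The $r$-neighborhood of $K$ has volume $(2+o(1))\,r\,\Hs(K)$ as $r\to0$. The coarea formula then yields the usual estimate $\limsup{\cal A}_\eps(z_\eps)\le\Hs(K)$. Moreover, in $\Omega$,
\begin{equation}\label{key}
e(u_\eps)=e(U)*\varrho_\delta\ \mbox{ where } z_\eps\ne0,\qquad\Div u_\eps-\tr e(U)*\varrho_\delta\in\C.
\end{equation}
For (O), $h$ is nonincreasing. For (S) and (I), the second relation is an equality. In all cases,
$$ z_\eps^2W(e(u_\eps))+h(\Div u_\eps)\:\le\:W(e(U)*\varrho_\delta)+h(\tr e(U)*\varrho_\delta). $$
As $\Hs|_K*\varrho_\delta\le C_K/\delta$, the Cauchy--Schwarz inequality gives
$$ \eta_\eps\int_\Omega|e(u_\eps)|^2\:\le\:2\eta_\eps\|e(U)\|^2_{L^2}+C_K\frac{\eta_\eps}{\delta}\int_{K\cap O}|[U]|^2\:\to\:0. $$
This proves \eqref{goal} for (O) and (S). For (I), we have $\tr e(u)=0$, so that $\limsup\|\Div u_\eps\|_{L^2(\Omega)}\le C\tau$. We replace $u_\eps$ by $u_\eps-\xi[\Div u_\eps]$, see \eqref{newton}. This cancels the divergence and changes the term in $W$ by $O(\tau)$. Item ii) is proved.

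\subsection{Truncation of the trees}

We now assume \eqref{smalleta} and allow trees. The idea is to stop each tree when its pipes have width about $\eps$. The rest of the charge is carried tangentially, inside the damaged layer. We set $\delta:=\eps/|\ln\eps|$. We denote by $\Lambda$ any quantity bounded by a fixed power of $|\ln\eps|$, times a constant that may depend on $\tau$.

\medskip
Consider one tree $T$, of density $g$ on $S$. Let $N$ be the largest integer such that $r_N\ge\eps$. Then $N\le\Lambda$ and $\ell_N\le\Lambda\eps$. For $x,y\in S$, let $L_{x,y}$ be the length measure on the segment from $x$ to $y$, multiplied by its unit direction, so that $\Div L_{x,y}=\delta_x-\delta_y$. The vector measure
$$ L\: := \:\sum_{I\in{\cal I}_N}\int_I\int_{\hat I}g(x)\,L_{x,y}\,d\lambda_{\hat I}(y)\,d\Hs(x) $$
is supported in $S\subset K$. By \eqref{divTN} and \eqref{divT},
\begin{equation}\label{samediv}
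\Div(T^N+L)=\Div T.
\end{equation}
The total variation of $L$ in a ball of radius $\delta$ is at most $C\ell_N^n\|g\|_{L^\infty}$. Together with \eqref{treebounds}, this gives
\begin{equation}\label{polylog}
|(T^N+L)*\varrho_\delta|\le\Lambda,\qquad|\na((T^N+L)*\varrho_\delta)|\le\Lambda/\delta.
\end{equation}
As $L*\varrho_\delta$ is bounded by $\Lambda$ and supported in a set of volume $O(\delta)$, it tends to $0$ in $L^2$.

\medskip
Let $K'_\eps$ be the union of the boundaries of the polytopes in all the truncated trees $T_i^{N_i}$. By Lemma \ref{pipes}, each of these convex polytopes $P$ contains a ball of radius $\eps/C$. The $2\eps$-neighborhood of $\pa P$ has therefore volume at most $C\eps\Hs(\pa P)$, and that of $K'_\eps$ has volume at most $C\eps\tau$. With $z_\eps$ as in paragraph \ref{notree}, we define
$$ \tilde u_\eps:=\Bigl(U-\sum_i(T_i^{N_i}+L_i)\Bigr)*\varrho_\delta,\qquad\tilde z_\eps:=\min\Bigl(z_\eps,\frac{(\dist(\cdot,K'_\eps)-\delta)^+}{\eps}\Bigr). $$
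Then $\tilde u_\eps\to U-\sum T_i$ in $L^2(\Omega)$, and ${\cal A}_\eps(\tilde z_\eps)\le{\cal A}_\eps(z_\eps)+C\tau$.

The gradient in \eqref{polylog} vanishes outside the $\delta$-neighborhood of $K\cup K'_\eps$. This set has volume $O(\eps)$, and $\tilde z_\eps=0$ on it. Using \eqref{samediv}, we see that \eqref{key} holds for $(\tilde u_\eps,\tilde z_\eps)$. The only new contribution to the energy is bounded by
$$ \eta_\eps\,\frac{\Lambda}{\delta^2}\,\eps\:\le\:\Lambda\,\frac{\eta_\eps}\eps, $$
which tends to $0$ by \eqref{smalleta}. We obtain \eqref{goal} as before, including the correction for (I). This ends the proof of Theorem \ref{main}.

\medskip
{\em Proof of Corollary \ref{minimizers}.} Comparison with $(0,1)$ shows that almost minimizers have bounded energy and are bounded in $L^2$. By (F3), a subsequence converges in $L^1$, and weakly in $L^2$. Items i) and iii) show that the limit is a minimizer and that the infima converge. Both terms being lower semicontinuous, $\|u_\eps-f\|_{L^2}$ converges to $\|u-f\|_{L^2}$, and the convergence is strong in $L^2$. \hfill$\Box$

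\appendix
\section{Extension of admissible fields}

The following construction by translations is classical, see \cite{Ch}. We only need to observe that it preserves the constraint.

\begin{lemma}\label{extension}
Let $u\in X(\Omega)$ be admissible and $\tau>0$. There are a bounded open set $O'\Supset\Omega$ and an admissible $u'\in X(O')$ such that
$$ \|u'-u\|_{L^2(\Omega)}+\|e(u')-e(u)\|_{L^2(\Omega)}\le\tau,\qquad\Hs(J_{u'})\le\Hs(J_u)+\tau. $$
If $u\in SBD(\Omega)$, then $u'\in SBD(O')$.
\end{lemma}

{\em Proof.} As $\Omega$ is Lipschitz, there are $\theta_1,\dots,\theta_m\in C_c^\infty(\R^n;[0,1])$, with sum $1$ near $\pa\Omega$, and vectors $d_j$ such that $(\overline\Omega\cap\supp\theta_j)+ad_j\subset\Omega$ for small $a>0$. Let $\psi_0\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ on $\{x\in\Omega,\ \dist(x,\pa\Omega)\ge b\}$, with $b$ small. Put $d_0:=0$ and $\psi_j:=(1-\psi_0)\theta_j$ for $j\ge1$. Then $\sum_{j\ge0}\psi_j=1$ near $\overline\Omega$. For small $a$, the field
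$$ u'\: := \:\sum_{j=0}^m\psi_j\,u(\cdot+ad_j) $$
is defined in a neighborhood $O'$ of $\overline\Omega$. Its charge $\sum\psi_j\,q_u(\cdot+ad_j)$ belongs to $\C$. As $u\in L^2$ and $\sum\na\psi_j=0$ in $\Omega$, we have $u'\to u$ and $e(u')\to e(u)$ in $L^2(\Omega)$ when $a\to0$. Finally, for small $a$,
$$ \Hs(J_{u'})\le\Hs(J_u)+m\,\Hs\bigl(J_u\cap\{\dist(\cdot,\pa\Omega)<2b\}\bigr). $$
We choose $b$, and then $a$, small enough. \hfill$\Box$

\end{document}
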